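\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\h}{\hbar}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Mp}{\mathrm{Mp}}

\begin{document}

\title{A short proof of the invariance of semiclassical isotropic states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theory of isotropic states of Guillemin, Uribe and Wang rests on the
invariance of a model class under semiclassical Fourier integral operators.
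We prove this theorem by means of the inverse function theorem, Taylor's
formula and integration by parts, without factoring the canonical
transformation or putting the phase in a normal form. The same estimate leads
to the transformation law for symbols and applies to clean compositions.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Hermite distributions go back to Boutet de Monvel's work on operators with
double characteristics \cite{Bout}, and they underlie the theory of Toeplitz
operators in \cite{BG}. Their semiclassical counterparts, the isotropic states,
were introduced by Guillemin, Uribe and Wang in \cite{GUW}. These are attached
to an isotropic submanifold $\Sigma$ of a cotangent bundle, and range from
coherent states, when $\Sigma$ is a point, to Lagrangian states.

The definition starts from a model. Write $x=(t,u)\in\bbR^k\times\bbR^l$ and let
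$\Sigma_0$ be the subset $u=0$ of the zero section. The model states are the
functions $a(t,u/\sqrt\h,\h)$, where $a$ is Schwartz in its second argument and
has an expansion in powers of $\sqrt\h$. General states are their images under
Fourier integral operators (FIOs). The main theorem of \cite{GUW} (\S2.3;
Theorem 2.10 in the arXiv version) makes this consistent: \emph{an FIO whose
canonical transformation $\gamma$ maps $\Sigma_0$ into itself preserves the
model class}. Our aim is to give a direct proof of it.

The proof in \cite{GUW} uses Thom transversality to factor $\gamma$ into a
linear map, a fiber translation, a lifted diffeomorphism and a map fixing the
zero section. The linear map is factored further, and four kinds of operators
are examined in turn. The results are assembled using the composition of FIOs
and a separate invariance theorem for pseudodifferential operators.

Closest to our argument is a lemma in the sequel \cite[\S2.3]{GUW2}, where the
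phase of an oscillatory integral is put in a normal form and the variables are
then rescaled by $\sqrt\h$. That lemma assumes that the phase parametrizes the
zero section. For the present problem this means that $\gamma$ preserves the
zero section, in which case the Hessian in the integration variables is
invertible. Taboada \cite{Tab} also rescales an FIO, written with a generating
function, in order to propagate a related class of states. Rescaling is of
course classical for coherent states (see \cite{CR}), and the integration by
parts we use is the standard one for phases with bounded second and higher
derivatives (see \cite{AF}).

What we add is the observation that the Hessian need not be invertible, so that
no preparation of $\gamma$ or of the phase is needed. Let $\phi(x,y,\theta)$ be
any non-degenerate phase function for $\gamma$, and write $y=(s,w)$ and
$z=(y,\theta)$. The hypothesis on $\gamma$ gives, locally, a function $z(t)$
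such that
\[
|u|+|z-z(t)|\le C\big(|w|+|\pa_z\phi|\big).
\]
On the scale $\sqrt\h$, the state decays where the first term on the right is
large, and the integral oscillates where the second is large. A single estimate
then shows that the rescaled integral is a smooth function of $\sqrt\h$, down to
$\h=0$, with values in the Schwartz space. Its Taylor series is the required
expansion. In particular we do not use the stationary phase formula.

We prove the theorem in \S2.3 and compute the symbol in \S2.4. In \S3 we record
the consequence for manifolds, and in \S4 we show that the same estimate gives
the local form of the clean composition theorem of \cite{GUW2}. Nothing after
\S2.3 is needed for the main theorem.

\section{Local theory}

\subsection{The model class}

Let $n=k+l$. We write points of $\bbR^n=\bbR^k\times\bbR^l$ as $x=(t,u)$ or
$y=(s,w)$, and set
\[
\Sigma_0=\{(t,u;\xi)\;;\;u=0,\ \xi=0\}\subset T^*\bbR^n,\qquad
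\ve=\sqrt\h\in(0,1],\qquad \jb{v}=(1+|v|^2)^{1/2}.
\]
Let $\calP$ be the Fr\'echet space of smooth functions $a(t,v)$ on
$\bbR^k\times\bbR^l$ for which all the seminorms
$\sup_{K\times\bbR^l}\jb{v}^M|\pa^\alpha a|$, $K\subset\bbR^k$ compact, are
finite.

\begin{definition}
A family of functions $\Upsilon$ belongs to $I^r(\Sigma_0)$ if there are
$a_j\in\calP$ such that
\begin{equation}\label{model}
\Upsilon(t,\ve v,\h)\sim\h^r\sum_{j\ge0}\ve^ja_j(t,v)\qquad\text{in }\calP
\text{ as }\ve\to0 .
\end{equation}
Its symbol is $\sigma_\Upsilon(t)=a_0(t,\cdot)\in\calS(\bbR^l)$.
\end{definition}

\begin{remark}
In \cite{GUW} the remainders in (\ref{model}) are written without the weights
$\jb v^M$. Where $u$ is bounded one has $\jb v=O(\ve^{-1})$, and the weights are
recovered by taking more terms. So the two definitions differ only by
$O(\h^\infty)$ terms, and they agree after multiplication by a cutoff in $u$. In
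particular, for kernels compactly supported in the $u$ variables, as in
\cite[\S2.2]{GUW}, Theorem \ref{main} holds with either definition.
\end{remark}

\subsection{Fourier integral operators}

Let $\gamma$ be a symplectomorphism of $T^*\bbR^n$, or between open subsets of
it, and let $\Gamma=\{(\gamma(p),p)\}$ be its graph. Put
$z=(y,\theta)\in\bbR^n\times\bbR^N=\bbR^m$. A smooth real function $\phi(x,z)$
on an open set $\Omega$ is a \emph{non-degenerate phase function} for $\Gamma$
if zero is a regular value of $\pa_\theta\phi$ and
\begin{equation}\label{param}
C_\phi=\{\pa_\theta\phi=0\}\ni(x,z)\longmapsto
\big((x,\pa_x\phi),\,(y,-\pa_y\phi)\big)
\end{equation}
is a diffeomorphism onto an open subset of $\Gamma$. A \emph{local FIO} of order
$d$ is an operator
\begin{equation}\label{fio}
Ff(x)=\h^d(2\pi\h)^{-m/2}\int e^{i\phi(x,z)/\h}\,b(x,z,\h)\,f(y)\,dz,
\end{equation}
where $b\sim\sum\h^jb_j(x,z)$ in $C^\infty$, with supports in a fixed compact
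subset of $\Omega$. General FIOs are assembled from these, as in
\cite[Chapter 8]{GS}. In order to include operators such as the identity or a
partial Fourier transform, we ask for this only microlocally.

\begin{definition}\label{deffio}
An FIO of order $d$ quantizing $\gamma$ is a family of linear maps
$F:\calS(\bbR^n)\to\calP$ such that:
\begin{enumerate}
\item $F$ is tempered: each seminorm of $Ff$ is bounded by a power of $\h^{-1}$
times a Schwartz seminorm of $f$;
\item for each $\chi\in C_0^\infty(\bbR^n)$ there is a finite sum $F'$ of
operators (\ref{fio}) such that $(F-F')\chi(y)\chi(\h D)=O(\h^\infty)$ as a map
from $L^2$ to $\calP$.
\end{enumerate}
\end{definition}

A model state may grow arbitrarily fast in $t$. For $F\Upsilon$ to be defined we
therefore assume that $\Upsilon$ has compact support in $t$, or else that $F$ is
properly supported in $t$ (uniformly in $\h$, in both cases).

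\subsection{Invariance of the model class}

Suppose that $\gamma$ maps $\Sigma_0$ into $\Sigma_0$, and consider
\[
Z=\{(x,z)\in\Omega\;;\;w=0,\ \pa_z\phi=0\}.
\]
This is the submanifold of $C_\phi$ on which $(y,-\pa_y\phi)\in\Sigma_0$. At its
points $(x,\pa_x\phi)\in\Sigma_0$ as well, so
\begin{equation}\label{onZ}
u=0\quad\text{and}\quad d\phi=0\qquad\text{at every point of }Z.
\end{equation}
Thus $\phi$ is locally constant on $Z$. We fix the additive constants in the
phases by requiring that
\begin{equation}\label{normal}
\phi|_Z=0 .
\end{equation}
This convention is tacit in the statement of the theorem in \cite{GUW}, and it
is needed because $e^{ic/\h}F$ quantizes $\gamma$ whenever $F$ does. (If
$\gamma$ is globally defined and the phases of $F$ are matched, as usual, to one
primitive of $\xi\,dx-\eta\,dy$ on $\Gamma$, then only one constant is being
fixed, since $\Sigma_0$ is connected.)

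\begin{theorem}[Guillemin--Uribe--Wang]\label{main}
Let $\gamma$ be a symplectomorphism that maps $\Sigma_0$ into $\Sigma_0$, and
let $F$ be an FIO of order $d$ quantizing $\gamma$, normalized by
(\ref{normal}). Then $F$ maps $I^r(\Sigma_0)$ into $I^{r+d}(\Sigma_0)$ for every
$r$.
\end{theorem}

We first prove the inequality announced in the introduction, and then the
estimate that follows from it.

\subsubsection{The phase near $Z$}

\begin{lemma}\label{geom}
Near each of its points $Z$ has the form $\{(t,0,z(t))\}$, with $z(t)$ smooth,
and on a neighborhood of that point in $\Omega$
\begin{equation}\label{key}
|u|+|z-z(t)|\le C\big(|w|+|\pa_z\phi|\big).
\end{equation}
\end{lemma}

\begin{proof}
The map $G(t,u,z)=(t,w,\pa_z\phi)$ acts between spaces of the same dimension.
Let $E$ be a vector in the kernel of $dG$ at a point of $Z$. Since $E$
annihilates $\pa_\theta\phi$, it is tangent to $C_\phi$, and (\ref{param}) sends
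it to a pair $(d\gamma(P),P)$. Since $E$ annihilates $w$ and $\pa_y\phi$, the
vector $P$ is tangent to $\Sigma_0$, and hence so is $d\gamma(P)$. Since $E$
annihilates $t$, it follows that $d\gamma(P)=0$. Therefore $P=0$ and $E=0$.

So $G$ is a local diffeomorphism. Locally $Z$ consists of the points
$G^{-1}(t,0,0)$, which have the form $(t,0,z(t))$ by (\ref{onZ}). The inequality
(\ref{key}) is the Lipschitz bound for $G^{-1}$ at the points $(t,w,\pa_z\phi)$
and $(t,0,0)$.
\end{proof}

\subsubsection{The rescaled integral}

In the next lemma $X=(u,z)\in\bbR^l\times\bbR^m$, and $w$ may be any subset of
the coordinates $z$. Fix closed balls $T\subset\bbR^k$ and $B\subset\bbR^{l+m}$,
the second centered at the origin. By an \emph{amplitude} we mean a Schwartz
function $c(t,X,\omega)$ that vanishes for $(t,X)$ outside a compact subset of
the interior of $T\times B$.

\begin{lemma}\label{rescale}
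Let $\phi(t,X)$ be real and smooth near $T\times B$. Suppose that $\phi$ and
$\pa_X\phi$ vanish at $X=0$, and that
\begin{equation}\label{hyp}
|X|\le C\big(|w|+|\pa_z\phi|\big)\qquad\text{on }T\times B.
\end{equation}
Then for every amplitude $c$ the function
\[
A(t,v,\ve)=\ve^{-m}\int e^{i\phi(t,\ve v,z)/\ve^2}\,c(t,\ve v,z,w/\ve)\,dz
\]
extends to a smooth function of $\ve\in[0,1]$ with values in $\calP$.
\end{lemma}

\begin{proof}
Substitute $z=\ve\zeta$ and put $V=(v,\zeta)$. Then $\omega=w/\ve$ is a subset
of the coordinates $\zeta$, and
\[
A=\int e^{i\psi}\,c(t,\ve V,\omega)\,d\zeta,\qquad
\psi=\ve^{-2}\phi(t,\ve V).
\]
For $(t,\ve V)\in T\times B$ we have, with constants independent of $\ve$:
\begin{enumerate}
\item[(a)] $\psi=Q(t,\ve V)V\cdot V$ for a smooth matrix $Q(t,X)$, by Taylor's
formula;
\item[(b)] $\pa_\zeta^\alpha\psi=\ve^{|\alpha|-2}(\pa_z^\alpha\phi)(t,\ve V)$ is
bounded when $|\alpha|\ge2$;
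\item[(c)] $\jb V\le C\jb\omega\jb{\pa_\zeta\psi}$, by (\ref{hyp}) divided by
$\ve$.
\end{enumerate}

For $\ve>0$ the integral is over a compact set, and we may differentiate under
the integral sign. By (a), no negative powers of $\ve$ appear: every derivative
of $A$ in $(t,v,\ve)$ is a finite sum of integrals
\[
\int e^{i\psi}g\,d\zeta,\qquad g=p(V,\ve)\,\tilde c(t,\ve V,\omega),
\]
with $p$ a polynomial and $\tilde c$ an amplitude. If $p$ has degree $\nu$, then
$g$ and all its $\zeta$-derivatives are $O(\jb V^{\nu}\jb\omega^{-J})$ for every
$J$.

The operator
\[
L=\jb{\pa_\zeta\psi}^{-2}\big(1-i\,\pa_\zeta\psi\cdot\pa_\zeta\big)
\]
satisfies $Le^{i\psi}=e^{i\psi}$, so we may replace $g$ by $({}^t\!L)^Jg$. By
(b), the coefficients of $L$ and all their $\zeta$-derivatives are
$O(\jb{\pa_\zeta\psi}^{-1})$. Hence, by (c),
\begin{equation}\label{est}
\big|({}^t\!L)^Jg\big|\le
C_J\,\jb V^{\nu}\jb\omega^{-J}\jb{\pa_\zeta\psi}^{-J}
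\le C_J'\,\jb V^{\nu-J}.
\end{equation}
Taking $J=\nu+m+1+M$, we find that the integral is $O(\jb v^{-M})$, uniformly in
$t$ and $\ve$. Thus each $\pa_\ve^jA$ is bounded in $\calP$ for $0<\ve\le1$.
Each is therefore Lipschitz in $\ve$, and has a limit in $\calP$ as $\ve\to0$.
\end{proof}

\subsubsection{Proof of Theorem \ref{main}}

We begin with the routine reductions. Take $r=d=0$. The conclusion is local in
$t$, so under either support assumption we may suppose that $\Upsilon$ has
compact support in $t$. The operator $F$ and the substitution $u=\ve v$ cost only
a fixed power of $\h$ in each seminorm. We may therefore treat the expansion
(\ref{model}) one term at a time, and assume that $\Upsilon(y)=a(s,w/\ve)$. If
$\chi=1$ on a large ball, then
$\Upsilon-\chi(y)\chi(\h D)\Upsilon=O(\h^\infty)$ in $\calS(\bbR^n)$, because
$a$ and $\hat a$ are Schwartz and
$\hat\Upsilon(\tau,\mu)=\ve^l\hat a(\tau,\ve\mu)$. So we may assume that $F$ is
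given by (\ref{fio}) and, again working term by term, that $b$ does not depend
on $\h$. We are left with
\[
F\Upsilon(x)=(2\pi)^{-m/2}\ve^{-m}\int e^{i\phi(x,z)/\ve^2}\,b(x,z)\,
a(s,w/\ve)\,dz .
\]

By a partition of unity we can take $b$ to be supported in a small neighborhood
of a point of $\Omega$. Suppose first that the point is not in $Z$. Then either
$w\neq0$ on the support of $b$, and $a(s,w/\ve)=O(\ve^\infty)$ there; or
$\pa_z\phi\ne0$ on it, and each integration by parts in $z$ gains $\ve^2$ and
loses at most $\ve^{-1}$. In both cases $F\Upsilon$ is $O(\h^\infty)$ with all
its derivatives, and is supported in a fixed compact set.

If the point is in $Z$, translate $z$ by the function
$z(t)=(s(t),0,\theta(t))$ of Lemma \ref{geom}. This does not change $w$. By
(\ref{onZ}), (\ref{normal}) and (\ref{key}), the phase $\phi(t,u,z(t)+z)$
satisfies the hypotheses of Lemma \ref{rescale}. With the amplitude
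\[
c(t,u,z,\omega)=b(t,u,z(t)+z)\,a(s(t)+s,\omega)
\]
we have $F\Upsilon(t,\ve v)=(2\pi)^{-m/2}A(t,v,\ve)$, and the Taylor series of
$A$ at $\ve=0$ gives an expansion of the form (\ref{model}). \qed

\begin{remark}
For the partial Fourier transform one has $\phi=(t-s)\cdot\theta-u\cdot w$ and
$\pa_z\phi=(-\theta,-u,t-s)$. The Hessian in $z$ is singular, but (\ref{key})
holds with $z(t)=(t,0,0)$. It is the term $|w|$ in (\ref{key}) that allows such
operators to be treated together with all the others.
\end{remark}

\subsection{The transformation law for symbols}

The symbol of $F\Upsilon$ is found by setting $\ve=0$, which makes the phase
quadratic. To recognize the result we use the classical description of
metaplectic operators by quadratic phases \cite[\S5]{Ho}. Let
$q(v,\omega,\lambda)$ be a real quadratic form on
$\bbR^l\times\bbR^l\times\bbR^{m-l}$ such that
\[
\Delta_q=\left|\det\frac{\pa(\pa_\omega q,\pa_\lambda q)}{\pa(v,\lambda)}
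\right|\neq0 .
\]
Then the relation $(\omega,-\pa_\omega q)\mapsto(v,\pa_vq)$, on the set
$\pa_\lambda q=0$, is a linear symplectic map $R$, and
\begin{equation}\label{mp}
(2\pi)^{-m/2}\Delta_q^{1/2}\int e^{iq(v,\omega,\lambda)}f(\omega)\,
d\omega\,d\lambda=\kappa\,\Mp(R)f(v),\qquad\kappa^8=1 .
\end{equation}
Here $\Mp(R)$ is either of the two metaplectic operators over $R$. The integral
is defined by inserting $\rho(\delta\lambda)$, with $\rho\in C_0^\infty$ equal
to $1$ near $0$, and letting $\delta\to0$. The constant $\kappa$ is a Maslov
factor, which we will not track.

By the reductions above it is enough to consider the operator (\ref{fio}). Since
(\ref{param}) is injective, there is at most one point $(t,0,z(t))$ of $Z$ over a
given $t$. If there is none, the proof above shows that
$\sigma_{F\Upsilon}(t)=0$. Otherwise $\gamma(s(t),0;0)=(t,0;0)$, and $d\gamma$
induces a linear symplectic map $R_t$ of the symplectic normal space
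$(T\Sigma_0)^\circ/T\Sigma_0=T^*\bbR^l$.

\begin{theorem}\label{symbol}
Let $\Delta=|\det\pa(\pa_z\phi)/\pa(x,\theta)|$, and evaluate $b_0$ and $\Delta$
at $(t,0,z(t))$. Then, for an eighth root of unity $\kappa$ independent of
$\Upsilon$,
\[
\sigma_{F\Upsilon}(t)=\kappa\,b_0\,\Delta^{-1/2}\,|\det s'(t)|^{1/2}\;
\Mp(R_t)\,\sigma_\Upsilon(s(t)).
\]
\end{theorem}

\begin{proof}
Fix $t$. As $\ve\to0$, the phase $\psi$ of Lemma \ref{rescale} tends to
$q(V)=\frac12\pa_X^2\phi\,V\cdot V$ and the amplitude tends to
$b_0\,a_0(s(t),\omega)$, locally uniformly with all derivatives. By (\ref{est})
we can pass to the limit after integrating by parts $m+1$ times. Properties (b)
and (c) persist for $q$, so the same integrations by parts compute the
regularized integral in (\ref{mp}). Summing over the partition of unity, we get
\begin{equation}\label{limit}
\sigma_{F\Upsilon}(t)(v)=(2\pi)^{-m/2}\,b_0\int e^{iq(v,\omega,\lambda)}\,
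a_0(s(t),\omega)\,d\omega\,d\lambda,
\end{equation}
where $\lambda=(\lambda_s,\lambda_\theta)$ denotes the $s$ and $\theta$
components of $\zeta$.

Since $\Gamma$ is a graph, the differential of $(x,z)\mapsto(y,\pa_z\phi)$ is
injective at points of $C_\phi$; that is, $\Delta\ne0$. Differentiating
$\pa_z\phi(t,0,z(t))=0$ gives $\phi_{zt}=-\phi_{zs}s'-\phi_{z\theta}\theta'$, so
\[
\Delta=|\det(\phi_{zt},\phi_{zu},\phi_{z\theta})|
=|\det s'|\,|\det(\phi_{zs},\phi_{zu},\phi_{z\theta})|=|\det s'|\,\Delta_q .
\]

Finally, suppose that $\pa_\lambda q(V)=0$. The vector with $t$ component $0$
and $X$ component $V$ is tangent to $C_\phi$, and its image under (\ref{param})
shows that
\[
d\gamma\,(\lambda_s,\omega;\,0,-\pa_\omega q)=(0,v;\,*,\pa_vq).
\]
The argument of $d\gamma$ lies in $(T\Sigma_0)^\circ$, so
$R_t(\omega,-\pa_\omega q)=(v,\pa_vq)$. Now apply (\ref{mp}) to (\ref{limit}).
\end{proof}

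\begin{remark}
Up to the Maslov factor, $b_0\Delta^{-1/2}$ is the principal symbol of $F$
relative to the Liouville half-density, and $|\det s'|^{1/2}$ is the factor by
which half-densities on $\Sigma_0$ transform. Thus Theorem \ref{symbol} is the
half-density form of the law in \cite[\S2.4 and \S3.2]{GUW}.
\end{remark}

\section{Global theory}

We indicate how Theorem \ref{main} is used in \cite[\S3]{GUW}. Let $M$ be an
$n$-dimensional manifold, $\Sigma\subset T^*M$ an isotropic submanifold of
dimension $k$, and $p\in\Sigma$. A \emph{chart} at $p$ is a pair $(\gamma,F)$,
where $\gamma$ is a local symplectomorphism taking a neighborhood of a point of
$\Sigma_0$ to a neighborhood of $p$, and $\Sigma_0$ to $\Sigma$, and $F$ is a
local FIO of order zero that quantizes $\gamma$ and is elliptic at
$\gamma^{-1}(p)$. Say that a family $\Upsilon$ of functions on $M$ is
\emph{isotropic of order $r$ at $p$} if, microlocally near $p$, it equals
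$e^{ic/\h}F\Upsilon_0$ for some $c\in\bbR$ and $\Upsilon_0\in I^r(\Sigma_0)$.

\begin{corollary}
This property does not depend on the chart.
\end{corollary}

\begin{proof}
We use two standard facts: an elliptic FIO of order zero has a microlocal
inverse of the same kind, and a product of FIOs of order zero is an FIO of order
zero quantizing the product of the transformations (see \cite[Chapter 8]{GS}).
Given two charts, let $H$ be a microlocal inverse of $F_2$, microsupported close
to $p$. Then $HF_1$ quantizes $\gamma_2^{-1}\gamma_1$, which maps $\Sigma_0$ into
$\Sigma_0$, and $e^{-ic/\h}HF_1$ satisfies (\ref{normal}) for some $c$. If
$\Upsilon_1\in I^r(\Sigma_0)$, then $\Upsilon_2=e^{-ic/\h}HF_1\Upsilon_1$ is in
$I^r(\Sigma_0)$ by Theorem \ref{main}, and
$F_1\Upsilon_1=e^{ic/\h}F_2\Upsilon_2$ microlocally near $p$.
\end{proof}

\section{An application to clean compositions}

Lemma \ref{rescale} makes no reference to a canonical transformation, and it
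also gives the local form of \cite[Theorem 1.1]{GUW2}. Let $y=(s,w)$ now range
over $\bbR^{n'}=\bbR^{k'}\times\bbR^{l'}$, with model isotropic $\Sigma_0'$. Let
$\phi(x,y,\theta)$, $\theta\in\bbR^N$, be a non-degenerate phase function for a
canonical relation $\Gamma\subset T^*\bbR^n\times T^*\bbR^{n'}$. With $b$,
$z=(y,\theta)$ and $Z$ as before, put
\[
Ff(x)=\h^{-(n+N)/2}\int e^{i\phi(x,z)/\h}\,b(x,z,\h)\,f(y)\,dz .
\]

\begin{theorem}
Suppose that $\Gamma$ meets $T^*\bbR^n\times\Sigma_0'$ cleanly, and that the
first projection maps the intersection submersively into $\Sigma_0$, with fibers
of dimension $e$. Normalize $\phi$ by (\ref{normal}). Then $F$ maps
$I^r(\Sigma_0')$ into $I^{r+(n'-n-e)/2}(\Sigma_0)$.
\end{theorem}

\begin{proof}
As in the proof of Theorem \ref{main}, we work term by term and near one point
of $Z$. The hypotheses say that $Z$ is a manifold of dimension $k+e$ with tangent
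space $\ker d(w,\pa_z\phi)$, that (\ref{onZ}) holds, and that $t$ is a submersion
on $Z$. We can therefore split the coordinates as $z=(z',z'')$, with
$z'\in\bbR^e$, so that $(t,z')$ are local coordinates on $Z$. The coordinates $w$
vanish on $Z$, so they are among the $z''$.

Write $Z=\{X=0\}$, where $X=(u,z''-z''(t,z'))$. The differential of
$(w,\pa_z\phi)$ in the $X$ directions is injective, so
$|X|\le C(|w|+|\pa_z\phi|)$ near our point. Since $\phi$ vanishes to second order
on $Z$, its derivative in $z'$ at fixed $(t,X)$ is $O(|X|^2)$. By the chain rule,
$\pa_{z'}\phi=O(|\pa_{z''}\phi|+|X|^2)$. Hence, on a smaller neighborhood,
\[
|X|\le C\big(|w|+|\pa_{z''}\phi|\big).
\]
Translate $z''$ by $z''(t,z')$ and apply Lemma \ref{rescale} to the integral in
$z''$, with $(t,z')$ in the place of $t$. There are $n'+N-e$ variables $z''$, so
for $\Upsilon=a(s,w/\ve)$
\[
F\Upsilon(t,\ve v)=\ve^{\,n'-n-e}\int A(t,z',v,\ve)\,dz' .
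\]
The last integral is over a fixed compact set. It is thus a smooth
$\calP$-valued function of $\ve\in[0,1]$, and Taylor's formula completes the
proof.
\end{proof}

\end{document}
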